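\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Multipliers over arbitrary couples]{Pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces over arbitrary couples and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the pointwise multipliers between two Calder\'on--Lozanovski\u{\i} spaces $\rho_1(X,Y)$ and $\rho(X,Y)$ for every couple of Banach ideal spaces with the Fatou property. The description is an explicit formula in terms of $M(X,Y)$ and $M(Y,X)$, and it holds with absolute constants. No symmetry is assumed, and $\rho,\rho_1$ may depend on the point. For $Y=L^\infty$, which covers Orlicz, Musielak--Orlicz and Orlicz--Lorentz spaces, we find the optimal constants and characterize factorization.
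\end{abstract}

\maketitle

\section{Introduction}

Given two function spaces $X$ and $Y$, let $M(X,Y)$ be the space of those functions which multiply $X$ into $Y$. For Orlicz spaces the study of $M(X,Y)$ goes back to Ando \cite{An60} and O'Neil \cite{ON65}. After partial results such as \cite{MP89,MN10,KLM13}, Le\'snik and Tomaszewski \cite{LT17} proved that over a nonatomic measure
\begin{equation}\label{LT}
M(L^{\varphi_1},L^{\varphi})=L^{\varphi\ominus\varphi_1},\qquad
\varphi\ominus\varphi_1(u)=\sup_{v}\{\varphi(uv)-\varphi_1(v)\},
\end{equation}
with equivalent norms. Sequence spaces had been treated by Djakov and Ramanujan \cite{DR00}, with a truncated supremum.

Formula \eqref{LT} has since been extended in two directions. Le\'snik and Tomaszewski \cite{LT21} allowed the Young functions to depend on the point, that is, they passed to Musielak--Orlicz spaces. Kiwerski and Tomaszewski \cite{KT24} replaced $L^1$ by a rearrangement invariant space $X$. They showed that $M(X_{\varphi_1},X_\varphi)$ is generated by $\varphi\ominus\varphi_1$ or by its truncation, depending on the triple $(X,\varphi_1,\varphi)$. This confirmed a conjecture from \cite{KLM13}.

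All these spaces are instances of the Calder\'on--Lozanovski\u{\i} construction $\rho(X,Y)$ (see \cite{Ca64,Lo69,Ma89}), with $Y=L^\infty$ and with $X$ equal to $L^1$ or rearrangement invariant. One is thus led to ask for
\[
M(\rho_1(X,Y),\rho(X,Y))
\]
when the couple $(X,Y)$ is arbitrary. Some multipliers are easy to produce. If $h\in M(Y,X)$ and $k\in M(X,Y)$ are nonnegative, then $(x,y)\mapsto(x+hy,y+kx)$ acts on $X\times Y$. Hence $m$ is a multiplier as soon as
\begin{equation}\label{obvious}
|m|\,\rho_1(s,t)\le C\rho(s+ht,\,t+ks)\qquad\text{for all }s,t>0.
\end{equation}

Our main result, Theorem \ref{main}, says that there are no other multipliers. It needs only the Fatou property of $X$ and $Y$, which cannot be dropped, and its analogue for three spaces is false. The proof rests on a splitting lemma: if the embedding $X\cap Y\subset X+Y$ has small norm, then the measure space is the union of a part where $Y\subset X$ and a part where $X\subset Y$. The first step of that lemma, and the proof of Theorem \ref{sharp}, descend from the inductive argument of \cite{DR00,LT17}. We also compare the Lozanovski\u{\i} factorizations of one density in two spaces, a device familiar from Kalton's work \cite{Ka92}.

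In Theorem \ref{sharp} we return to $Y=L^\infty$, now with arbitrary $X$ and arbitrary Musielak--Orlicz functions. A single conjugate function $\psi$ covers all the cases of \cite{DR00,LT17,LT21,KT24}, and
\[
\norm{m}_{X_\psi}\le\norm{m}_{M(X_{\varphi_1},X_\varphi)}\le2\norm{m}_{X_\psi}.
\]
Both constants are optimal. For general couples we do not determine the best lower constant; we show that it lies between $1/16$ and $1/2$.

Finally, Theorem \ref{fact} tells when $X_{\varphi_1}$ factorizes $X_\varphi$. This was known for Orlicz spaces \cite{LT17} and for rearrangement invariant $X$ \cite{KT24}. For Musielak--Orlicz spaces the direct analogue of the Orlicz condition is not necessary \cite{LT21}, and we know of no earlier criterion.

\section{Notation and preliminaries}

Let $(\Omega,\Sigma,\mu)$ be a complete $\sigma$-finite measure space, possibly with atoms, and let $L^0$ be the space of classes of real measurable functions on it. A \emph{Banach ideal space} is a Banach space $X\subset L^0$ which contains a strictly positive function (a \emph{weak unit}) and in which $|x|\le|y|$, $x\in L^0$, $y\in X$ imply $x\in X$ and $\norm{x}_X\le\norm{y}_X$. We put $\norm{x}_X=\infty$ for $x\notin X$, and we write $B_X^+$ for the nonnegative part of the closed unit ball. The \emph{Fatou property} means that $0\le x_n\uparrow x$ implies $\norm{x_n}_X\uparrow\norm{x}_X$.

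\emph{Throughout, $X$ and $Y$ are Banach ideal spaces with the Fatou property.} The space $M(X,Y)=\{m\in L^0:mX\subset Y\}$ carries the operator norm. It inherits the Fatou property, but it need not contain a weak unit. The K\"othe dual of $X$ is $X'=M(X,L^1)$. We use three classical facts.

\begin{enumerate}
\item[(F1)] $\norm{x}_X=\sup\{\int|x|f\,d\mu:f\in B^+_{X'}\}$ for all $x\in L^0$ (Lorentz and Luxemburg; see \cite[Chapter 15]{Za67}).
\item[(F2)] Every $p\ge0$ with $\norm{p}_1=1$ can be written as $p=xx'$ with $x\in B_X^+$ and $x'\in B_{X'}^+$ (Lozanovski\u{\i} \cite{Lo69}; see also \cite{Gi81}).
\item[(F3)] $M(X,X)=L^\infty$ with equal norms \cite{MP89}. Consequently,
\[
\norm{hk}_\infty\le\norm{h}_{M(Y,X)}\norm{k}_{M(X,Y)}.
\]
\end{enumerate}

Let $\mathcal U$ be the class of functions $\rho:\Omega\times[0,\infty)^2\to[0,\infty)$ which are measurable in $\omega$ and such that each $\rho(\omega,\cdot,\cdot)$ is continuous, nondecreasing in both variables, positively homogeneous of degree one and not identically zero. We usually suppress $\omega$. Monotonicity and homogeneity give
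\begin{equation}\label{minmax}
\rho(r,1)\min\{s/r,t\}\le\rho(s,t)\le\rho(r,1)\max\{s/r,t\}\qquad(r>0).
\end{equation}
In particular $\rho(s,t)>0$ for $s,t>0$. The \emph{Calder\'on--Lozanovski\u{\i} space} $\rho(X,Y)$ consists of all $z\in L^0$ for which
\[
\norm{z}_{\rho(X,Y)}=\inf\{\lambda>0:|z|\le\lambda\rho(x,y)\text{ for some }x\in B_X^+,\ y\in B_Y^+\}
\]
is finite. This is a quasi-norm. It is a norm in the usual case of concave $\rho$, but concavity will not be needed.

Every multiplier $m$ from $\rho_1(X,Y)$ to $\rho(X,Y)$ is bounded. Otherwise there would be $x_n\in B_X^+$ and $y_n\in B_Y^+$ with $\norm{2^{-n}m\rho_1(x_n,y_n)}_{\rho(X,Y)}\ge n$, and the product of $m$ and $\rho_1(\sum2^{-n}x_n,\sum2^{-n}y_n)$ could not belong to $\rho(X,Y)$. We denote the operator quasi-norm by $\norm{m}_M$.

\begin{definition}
For $\rho,\rho_1\in\mathcal U$ and $h,k\ge0$ let
\[
\rho\ominus\rho_1(h,k)=\inf_{s,t>0}\frac{\rho(s+ht,\,t+ks)}{\rho_1(s,t)}.
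\]
For $m\in L^0$ let $\norm{m}_\ominus$ be the infimum of all $\lambda>0$ such that
\[
|m|\le\lambda\,\rho\ominus\rho_1(h,k)\quad\text{for some }h\in B^+_{M(Y,X)},\ k\in B^+_{M(X,Y)}.
\]
\end{definition}

It suffices to take rational $s,t$ in the infimum, so $\rho\ominus\rho_1(h,k)$ is measurable whenever $h$ and $k$ are.

\section{Multipliers of Calder\'on--Lozanovski\u{\i} spaces}

We begin with couples satisfying
\begin{equation}\label{small}
\int zf\,d\mu\le\frac18\qquad\text{for all }z\in B_X^+\cap B_Y^+,\quad f\in B_{X'}^+\cap B_{Y'}^+ .
\end{equation}
This is the dual way of saying that the embedding $X\cap Y\subset X+Y$ has norm at most $1/8$. For $0\le p\in L^0$ put
\begin{align*}
N(p)&=\inf\{\norm{y}_Y\norm{f}_{X'}:\ y,f\ge0,\ p\le yf\},\\
N^*(p)&=\inf\{\norm{x}_X\norm{g}_{Y'}:\ x,g\ge0,\ p\le xg\}.
\end{align*}
Both functionals are monotone and positively homogeneous.

\begin{lemma}\label{lemN}
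Whenever the functionals on the right are finite,
\[
N(p+q)\le2N(p)+2N(q),\qquad\Big(\int\sqrt{pq}\,d\mu\Big)^2\le N(p)N^*(q).
\]
\end{lemma}

\begin{proof}
We may assume that $p,q\ne0$. Let $p\le y_1f_1$ and $q\le y_2f_2$, rescaled so that $\norm{y_i}_Y=\norm{f_i}_{X'}=d_i$. Then $p+q\le(y_1+y_2)(f_1+f_2)$, so $N(p+q)\le(d_1+d_2)^2\le2d_1^2+2d_2^2$. If $p\le yf$ and $q\le xg$, then the Cauchy--Schwarz inequality gives
\[
\Big(\int\sqrt{pq}\,d\mu\Big)^2\le\int yg\,d\mu\int xf\,d\mu\le\norm{y}_Y\norm{g}_{Y'}\norm{x}_X\norm{f}_{X'}.\qedhere
\]
\end{proof}

Consider the class
\[
\mathcal P=\{0\le q\in L^1:N(q)\le\tfrac3{10}\norm{q}_1\}.
\]
It need not be closed under addition. Under \eqref{small}, however, a sum of two of its members can be brought back to $\mathcal P$ while keeping more than half of the mass.

\begin{lemma}\label{merge}
Assume \eqref{small}. If $q_1,q_2\in\mathcal P$, then there is $q\in\mathcal P$ with $q\le q_1+q_2$ and $\norm{q}_1\ge\frac47\norm{q_1+q_2}_1$.
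\end{lemma}

\begin{proof}
Let $p=q_1+q_2$. We may assume that $\norm{p}_1=1$, and then $N(p)\le3/5$ by Lemma \ref{lemN}. By (F2) we can write $p=xx'=yy'$ with $x\in B_X^+$, $x'\in B_{X'}^+$, $y\in B_Y^+$ and $y'\in B_{Y'}^+$. We work on the support of $p$ and put $\tau=y/x=x'/y'$ there.

Since $\min\{x,y\}\min\{x',y'\}=p\min\{\tau,1/\tau\}$, condition \eqref{small} yields
\[
\int p\min\{\tau,1/\tau\}\,d\mu\le\frac18 .
\]
Since $p/\tau=xy'$, we have $N^*(p/\tau)\le1$, and Lemma \ref{lemN} yields
\[
\int p\,\tau^{-1/2}\,d\mu\le\sqrt{3/5}.
\]
Next, for every number $\tau>0$,
\begin{equation}\label{elem}
\min\{1,\tau/6\}\ge1-\tfrac3{10}\tau^{-1/2}-\tfrac32\min\{\tau,1/\tau\}.
\end{equation}
This is trivial for $\tau\ge6$. For $1\le\tau\le6$ it follows from $\frac\tau6+\frac3{2\tau}\ge1$. For $\tau\le1$ it follows from the inequality between the arithmetic and geometric means:
\[
\tfrac53\tau+\tfrac3{20}\tau^{-1/2}+\tfrac3{20}\tau^{-1/2}\ge(81/80)^{1/3}>1 .
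\]

Let $q=p\min\{1,\tau/6\}$. By \eqref{elem},
\[
\norm{q}_1\ge1-\tfrac3{10}\sqrt{3/5}-\tfrac3{16}>0.58>\tfrac47 .
\]
Also $q\le p\tau/6=yx'/6$. Hence $N(q)\le\frac16<\frac3{10}\cdot\frac47\le\frac3{10}\norm{q}_1$.
\end{proof}

\begin{lemma}\label{split}
Assume \eqref{small}. Then $\Omega$ is the union of disjoint measurable sets $A$ and $B$ with
\[
\norm{\chi_A}_{M(Y,X)}\le\tfrac18,\qquad\norm{\chi_B}_{M(X,Y)}\le\tfrac18 .
\]
\end{lemma}

\begin{proof}
For $E\in\Sigma$ let $a(E)=\norm{\chi_E}_{M(Y,X)}$ and $a^*(E)=\norm{\chi_E}_{M(X,Y)}$. By (F1),
\[
a(E)=\sup\Big\{\int_Eyf\,d\mu:\ y\in B_Y^+,\ f\in B_{X'}^+\Big\}.
\]

\emph{Step 1: neither $a$ nor $a^*$ takes a value in $(1/8,8)$.} Suppose that $a=a(E)<\infty$, and let $y\in B_Y^+$ and $f\in B_{X'}^+$ be supported in $E$. Then $\norm{y}_X\le a$ and $\norm{f}_{Y'}\le a$. So \eqref{small} gives $a\le\frac18\max\{1,a\}^2$, which means that $a\le1/8$ or $a\ge8$. The case of $a^*$ is symmetric.

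Since $a$ is subadditive, it follows that the family $\{E:a(E)\le1/8\}$ is closed under finite unions. By monotone convergence it is closed under countable unions. As $\mu$ is $\sigma$-finite, the family has a member $A$ which contains every other member up to a null set. Put $B=\Omega\setminus A$. Then $a(E)\ge8$ for every $E\subset B$ of positive measure. We have to show that $a^*(B)\le1/8$.

\emph{Step 2: every nonzero $0\le p\in L^1$ supported in $B$ dominates a nonzero member of $\mathcal P$.} Let $E$ be the support of $p$. There are $y\in B_Y^+$ and $f\in B_{X'}^+$ with $\int_Eyf\,d\mu>10/3$. For large $n$ the function $q=\min\{yf,np\}$ satisfies $\norm{q}_1>10/3$ and $N(q)\le1$. Thus $q/n\in\mathcal P$ and $q/n\le p$.

\emph{Step 3: every such $p$ dominates some $q_1\in\mathcal P$ with $\norm{q_1}_1\ge\frac18\norm{p}_1$.} Put $p_0=p$. Given $p_{j-1}$, let
\[
\beta_j=\sup\{\norm{q}_1:q\in\mathcal P,\ q\le p_{j-1}\}.
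\]
Choose $q_j\in\mathcal P$ with $q_j\le p_{j-1}$ and $\alpha_j:=\norm{q_j}_1\ge\frac{14}{15}\beta_j$, and put $p_j=p_{j-1}-q_j$. Since $\sum\alpha_j\le\norm{p}_1$, we have $\beta_j\to0$. Hence $\lim p_j$ dominates no nonzero member of $\mathcal P$, and by Step 2 it vanishes. Therefore $\sum\alpha_j=\norm{p}_1$.

Now $q_j+q_{j+1}\le p_{j-1}$, so Lemma \ref{merge} gives
\[
\tfrac47(\alpha_j+\alpha_{j+1})\le\beta_j\le\tfrac{15}{14}\alpha_j .
\]
Thus $\alpha_{j+1}\le\frac78\alpha_j$ for all $j$, and $\norm{p}_1\le8\alpha_1$.

\emph{Step 4.} Suppose that $a^*(B)>1/8$, so that $a^*(B)\ge8$. Truncating as in Step 2, with $X$ and $Y$ interchanged, we find a nonzero $0\le p\in L^1$ supported in $B$ with $N^*(p)\le\frac3{10}\norm{p}_1$. Take $q_1\le p$ from Step 3. By Lemma \ref{lemN},
\[
\norm{q_1}_1^2\le\Big(\int\sqrt{q_1p}\,d\mu\Big)^2\le N(q_1)N^*(p)\le\tfrac9{100}\norm{q_1}_1\norm{p}_1 .
\]
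This contradicts $\norm{q_1}_1\ge\frac18\norm{p}_1>0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X,Y$ be Banach ideal spaces with the Fatou property and let $\rho,\rho_1\in\mathcal U$. Then
\[
M(\rho_1(X,Y),\rho(X,Y))=\{m\in L^0:\norm{m}_\ominus<\infty\}
\]
and
\[
\tfrac1{16}\norm{m}_\ominus\le\norm{m}_M\le2\norm{m}_\ominus .
\]
\end{theorem}

\begin{proof}
Let $|m|\le\lambda\,\rho\ominus\rho_1(h,k)$ with $h\in B^+_{M(Y,X)}$ and $k\in B^+_{M(X,Y)}$. By continuity, \eqref{obvious} holds with $C=\lambda$ for all $s,t\ge0$. For $x\in B_X^+$ and $y\in B_Y^+$ we obtain
\[
|m|\rho_1(x,y)\le2\lambda\,\rho\Big(\frac{x+hy}2,\frac{y+kx}2\Big).
\]
The two arguments on the right lie in $B_X^+$ and $B_Y^+$, so $\norm{m}_M\le2\lambda$.

For the other inequality let $m\ge0$ and $\norm{m}_M<1/16$. It suffices to show that $\norm{m}_\ominus\le1$.

\emph{Claim.} Let $E\in\Sigma$ and let $r:E\to(0,\infty)$ be measurable, with
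\begin{equation}\label{bad}
m\rho_1(r,1)>\rho(r,1)\quad\text{on }E .
\end{equation}
Then $E=A\cup B$, where $\norm{r\chi_A}_{M(Y,X)}\le1/8$ and $\norm{r^{-1}\chi_B}_{M(X,Y)}\le1/8$.

To see this, we work on $E$, which we may assume to have positive measure. Let $X_r$ be the space with the norm $\norm{z}_{X_r}=\norm{rz}_X$, and let $z\in B_{X_r}^+\cap B_Y^+$. The function $z\rho_1(r,1)=\rho_1(rz,z)$ has quasi-norm at most $1$ in $\rho_1(X,Y)$. So there are $x\in B_X^+$ and $y\in B_Y^+$ such that, using \eqref{minmax},
\[
z\rho(r,1)\le mz\rho_1(r,1)\le\tfrac1{16}\rho(x,y)\le\tfrac1{16}\rho(r,1)\Big(\frac xr+y\Big).
\]
Thus $z\le\frac1{16}(x/r+y)$, where $x/r\in B_{X_r}^+$. It follows that the couple $(X_r,Y)$ satisfies \eqref{small} on $E$, and Lemma \ref{split} proves the claim.

Let $(r_j)$ enumerate the positive rationals, and let $E_j$ be the set where $m\rho_1(r_j,1)>\rho(r_j,1)$. Applying the claim to the constant function $r_j$, we get $E_j=A_j\cup B_j$. Define
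\[
h=\sup_jr_j\chi_{A_j},\qquad k=\sup_jr_j^{-1}\chi_{B_j}.
\]
We show that
\begin{equation}\label{hk}
\norm{h}_{M(Y,X)}\le\tfrac18,\qquad\norm{k}_{M(X,Y)}\le\tfrac18 .
\end{equation}
The function $h_n=\max_{j\le n}r_j\chi_{A_j}$ satisfies \eqref{bad} on $E=\{h_n>0\}$. Let $E=A\cup B$ be the decomposition given by the claim for $r=h_n$. The set $B$ is covered by the sets $C_j=B\cap A_j\cap\{h_n=r_j\}$, $j\le n$. By (F3),
\[
\norm{\chi_{C_j}}_\infty\le\norm{r_j\chi_{A_j}}_{M(Y,X)}\norm{h_n^{-1}\chi_B}_{M(X,Y)}\le\tfrac1{64},
\]
so every $C_j$ is null. Hence $B$ is null and $\norm{h_n}_{M(Y,X)}\le1/8$. The Fatou property gives the first half of \eqref{hk}. For the second half apply the claim to $r=1/k_n$ on $\{k_n>0\}$, where $k_n=\max_{j\le n}r_j^{-1}\chi_{B_j}$. This time the same argument shows that $A$ is null.

By \eqref{hk} and (F3), $hk<1$ almost everywhere. Fix a point $\omega$ where this holds. If $r_j$ belongs to the nonempty interval $(h,1/k)$, then $\omega$ lies neither in $A_j$ nor in $B_j$, so $m\rho_1(r_j,1)\le\rho(r_j,1)$. By continuity and homogeneity,
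\begin{equation}\label{cone}
m\rho_1(s,t)\le\rho(s,t)\quad\text{whenever }s,t>0,\ ht\le s,\ ks\le t .
\end{equation}
Now let $s,t>0$ be arbitrary, and put $s'=s+ht$ and $t'=t+ks$. Since $hk<1$, we have $ht'\le s'$ and $ks'\le t'$. Therefore
\[
m\rho_1(s,t)\le m\rho_1(s',t')\le\rho(s+ht,\,t+ks).
\]
This says that $m\le\rho\ominus\rho_1(h,k)$, and so $\norm{m}_\ominus\le1$.
\end{proof}

\begin{remark}
The multipliers thus depend on the couple only through $M(X,Y)$ and $M(Y,X)$. For example, if $\rho_1(s,t)=\min\{s,t\}$ and $\rho(s,t)=s+t$, then $\rho\ominus\rho_1(h,k)=2+h+k$. Hence
\[
M(X\cap Y,X+Y)=L^\infty+M(X,Y)+M(Y,X).
\]
Taking $m=1$ in Theorem \ref{main} gives a criterion for the inclusion $\rho_1(X,Y)\subset\rho(X,Y)$.
\end{remark}

\begin{remark}
The following examples show the limits of Theorem \ref{main}.

(a) \emph{The Fatou property cannot be omitted.} Take $X=c_0$, $Y=\ell^\infty$, $\rho_1(s,t)=\sqrt{st}$ and $\rho(s,t)=s$. Both spaces $\rho_1(X,Y)$ and $\rho(X,Y)$ equal $c_0$, so the multipliers form $\ell^\infty$. But $\rho\ominus\rho_1(h,k)=2\sqrt h$ and $M(Y,X)=c_0$, so the formula would give $c_0$.

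(b) \emph{The analogue for three spaces is false.} Take $(L^1,L^\infty,L^2)$ on $(0,1)$, with $\rho_1=\sqrt{s_1s_2}$ and $\rho=s_3$. Both functions generate $L^2$. The analogous bound would be
\[
\inf_{s_1,s_2,s_3>0}\frac{s_3+h_1s_1+h_2s_2}{\sqrt{s_1s_2}},\qquad h_1\in M(L^1,L^2),\ h_2\in M(L^\infty,L^2).
\]
It vanishes, because $M(L^1,L^2)=\{0\}$.

(c) \emph{The constant $1/16$ cannot be replaced by a number larger than $1/2$.} Take $X=L^1$ and $Y=L^p$ on $(0,\infty)$ with $1<p<\infty$, and let $\rho_1=\min$, $\rho=\max$, $m=1$. For $z\in X\cap Y$, Lyapunov's convexity theorem gives a set carrying exactly half of both $\int|z|$ and $\int|z|^p$. Hence $\norm{m}_M\le2^{-1/p}$. On the other hand, $M(X,Y)=\{0\}$, $M(Y,X)=L^{p'}$ and $\rho\ominus\rho_1(h,0)\le1+h$. Hence $\norm{m}_\ominus\ge1$. Now let $p\to1$.
\end{remark}

\section{Multipliers of generalized Orlicz spaces}

From now on $Y=L^\infty$. A \emph{Young function} is a convex, left-continuous function $\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$ and $\varphi\not\equiv0$. It is \emph{proper} if it is finite at some positive point. A (proper) \emph{Musielak--Orlicz function} is a function $\varphi(\omega,u)$ which is measurable in $\omega$ and is a (proper) Young function of $u$ for each $\omega$. The space $X_\varphi$ is defined by the norm
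\[
\norm{z}_{X_\varphi}=\inf\{\lambda>0:\norm{\varphi(|z|/\lambda)}_X\le1\}.
\]
Let $\varphi^{-1}(s)=\max\{u:\varphi(u)\le s\}$. For proper $\varphi$ this function is continuous and concave on $[0,\infty)$, and positive on $(0,\infty)$.

Call a positive function $f(\omega,u)$, $u>0$, \emph{quasi-concave} if it is measurable in $\omega$, nondecreasing in $u$, and $f(\omega,u)/u$ is nonincreasing in $u$. Then $\rho_f(s,t)=tf(s/t)$ extends by continuity to a member of $\mathcal U$, and we write $X[f]=\rho_f(X,L^\infty)$. For proper $\varphi$ we have $X_\varphi=X[\varphi^{-1}]$ with equal norms.

Let $w:\Omega\to(0,\infty]$ be the essential supremum of the family $B_X^+$. Thus every $x\in B_X^+$ satisfies $x\le w$ almost everywhere, and $w=\sup_nx_n$ for some sequence $(x_n)\subset B_X^+$. For $X=L^1$, the function $w$ is infinite on the nonatomic part and equals $1/\mu(E)$ on an atom $E$. With the convention $1/\infty=0$,
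\begin{equation}\label{balls}
B^+_{M(L^\infty,X)}=B_X^+,\qquad B^+_{M(X,L^\infty)}=\{k:0\le k\le1/w\}.
\end{equation}

\begin{definition}
For proper Musielak--Orlicz functions $\varphi,\varphi_1$ let
\[
\varphi\ominus_X\varphi_1(u)=\sup_{v\ge0,\ \varphi_1(v)<\infty}\Big\{\Big(1+\frac{\varphi_1(v)}w\Big)\,\varphi\Big(\frac{uv}{1+\varphi_1(v)/w}\Big)-\varphi_1(v)\Big\}.
\]
\end{definition}

At points where $w=\infty$ this is the function in \eqref{LT}. Write $\psi=\varphi\ominus_X\varphi_1$. By convexity, $c\mapsto c\,\varphi(a/c)$ is nonincreasing for each $a\ge0$. Therefore
\begin{equation}\label{Ts}
\psi(u)=\sup_{s\ge0}T_s(u),\qquad T_s(u)=\Big(1+\frac sw\Big)\,\varphi\Big(\frac{u\varphi_1^{-1}(s)}{1+s/w}\Big)-s .
\end{equation}
Indeed, both suprema equal the supremum of $(1+s/w)\varphi(uv/(1+s/w))-s$ over all pairs with $\varphi_1(v)\le s<\infty$. Since $T_s(u)$ is lower semicontinuous in $s$, positive rational $s$ suffice in \eqref{Ts}. It follows that $\psi$ is a Musielak--Orlicz function, not necessarily proper.

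Let $\rho=\rho_{\varphi^{-1}}$ and $\rho_1=\rho_{\varphi_1^{-1}}$. The inequality $T_s(u)\le h$ is equivalent to $u\rho_1(s,1)\le\rho(s+h,1+s/w)$. Hence
\begin{equation}\label{psiinv}
\psi(u)\le h\iff u\le\rho\ominus\rho_1(h,1/w).
\end{equation}
Together with \eqref{balls}, this shows that $\norm{m}_\ominus=\norm{m}_{X_\psi}$.

\begin{theorem}\label{sharp}
Let $X$ be a Banach ideal space with the Fatou property, let $\varphi,\varphi_1$ be proper Musielak--Orlicz functions, and let $\psi=\varphi\ominus_X\varphi_1$. Then $M(X_{\varphi_1},X_\varphi)=X_\psi$ and
\[
\norm{m}_{X_\psi}\le\norm{m}_M\le2\norm{m}_{X_\psi}.
\]
For every $X$, each of the two inequalities is an equality for suitable $\varphi,\varphi_1$.
\end{theorem}

\begin{proof}
The upper estimate is contained in Theorem \ref{main}. For the lower one, let $m\ge0$ and $\norm{m}_M<\theta<1$. We show that $\norm{\psi(m)}_X\le1$.

Let $(s_j)$ enumerate the positive rationals and put
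\[
\psi_n=\max\{0,T_{s_1}(m),\dots,T_{s_n}(m)\}.
\]
Then $\psi_n\uparrow\psi(m)$, so it is enough to prove that $\norm{\psi_n}_X\le1$. Fix $n$ and let $E=\{\psi_n>0\}$. Choose a measurable $s:E\to\{s_1,\dots,s_n\}$ at which the maximum is attained, and put $x=\varphi_1^{-1}(s)$ and $c=1+s/w$. Then on $E$
\begin{equation}\label{sel}
\varphi_1(x)\le s,\qquad\psi_n=c\,\varphi(mx/c)-s>0 .
\end{equation}

Let $\eta=1/\theta-1$. We partition $E$ into countably many sets $E_i$ such that
\begin{equation}\label{pieces}
\norm{s\chi_{E_i}}_X\le\frac sw+\eta\quad\text{on }E_i .
\end{equation}
To do so, recall that $w=\sup_lx_l$ with $x_l\in B_X^+$. The sets
\[
E\cap\{(j-1)\eta\le s/w<j\eta\}\cap\{s\le j\eta x_l\},\qquad j,l\ge1,
\]
cover $E$, and the restriction of $s$ to such a set has norm at most $j\eta$. Making them disjoint gives \eqref{pieces}.

We claim that $\norm{s\chi_E}_X\le1$. If not, the Fatou property provides a finite family of the sets $E_i$ whose union $D$ satisfies $S:=\norm{s\chi_D}_X>1$. Take a minimal such family. By \eqref{pieces}, $S$ is finite. By minimality, on every member $E_i$ of the family we have
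\[
S\le1+\norm{s\chi_{E_i}}_X\le c+\eta\le c/\theta .
\]
Thus $\theta S\le c$ on $D$. By convexity $\varphi_1(x\chi_D/S)\le s\chi_D/S$, so $\norm{x\chi_D/S}_{X_{\varphi_1}}\le1$. Since $\norm{m}_M<\theta$, we get
\[
\Big\|\varphi\Big(\frac{mx}{\theta S}\Big)\chi_D\Big\|_X\le1 .
\]
On the other hand, $\theta S\le c$ and \eqref{sel} give
\[
\theta S\,\varphi\Big(\frac{mx}{\theta S}\Big)\ge c\,\varphi\Big(\frac{mx}c\Big)>s\quad\text{on }D .
\]
Taking norms, we find $S\le\theta S$. This contradiction proves the claim.

Consequently $\norm{x\chi_E}_{X_{\varphi_1}}\le1$, and so $\norm{\varphi(mx)\chi_E}_X\le1$. By \eqref{sel}, $\psi_n\le\varphi(mx)\chi_E$. This proves the lower estimate.

It remains to check optimality. Let $\varphi(u)=u$, so that $\psi$ is the classical conjugate of $\varphi_1$. If $\varphi_1(u)=u$, then $\norm{m}_{X_\psi}=\norm{m}_\infty=\norm{m}_M$. If $\varphi_1(u)=u^2$, then $\psi(u)=u^2/4$, and testing $m$ against itself gives $\norm{m}_M\ge\norm{m^2}_X^{1/2}=2\norm{m}_{X_\psi}$.
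\end{proof}

\begin{remark}
The papers \cite{DR00,LT21,KT24} use truncated conjugates. In our setting the natural truncation is
\[
\tilde\psi(u)=\sup\{\varphi(uv)-\varphi_1(v):\varphi_1(v)\le w,\ \varphi_1(v)<\infty\},
\]
and it generates the same space. Indeed, $\tilde\psi(u)\le\psi(2u)$, because $1+\varphi_1(v)/w\le2$ in this range. Conversely, suppose that $\tilde\psi(2u)\le w$. If $s=\varphi_1(v)$ is finite and exceeds $w$, then $v'=vw/s$ satisfies $\varphi_1(v')\le w$. Hence $\varphi(uv')\le\frac12\varphi(2uv')\le w$, and the term of $\psi(u)$ corresponding to $v$ is at most $\frac sw\varphi(uv')-s\le0$. Thus $\psi(u)\le\tilde\psi(u)$. So the norms of $X_\psi$ and $X_{\tilde\psi}$ differ by a factor of at most $2$ in each direction.
\end{remark}

\section{Factorization}

The pointwise product of two spaces is $V\odot W=\{xy:x\in V,\ y\in W\}$. One says that $V$ \emph{factorizes} $W$ if $V\odot M(V,W)=W$; see \cite{Sc10,KLM14}. For general couples the factorization problem for $\rho_1(X,Y)$ and $\rho(X,Y)$ contains that for $Y$ and $X$ themselves, so we keep $Y=L^\infty$.

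Call $g$ \emph{admissible} if $g\in X$ and $0<g\le w$. The maximum of two admissible functions is admissible, and every member of $B_X^+$ is dominated by an admissible function. For quasi-concave $f$ we have $f(g)\le Lf(g/L)$ with $L=\max\{1,\norm{g}_X\}$. Therefore
\begin{equation}\label{Xf}
X[f]=\{z:|z|\le Cf(g)\text{ for some }C>0\text{ and some admissible }g\}.
\end{equation}
For nonnegative functions of $(\omega,u)$ we write $f_1\preceq f$ if there are $C>0$ and an admissible $g$ such that, for almost every $\omega$,
\[
f_1(\omega,u)\le Cf(\omega,u)\quad\text{whenever }g(\omega)\le u\le w(\omega).
\]
Here and below the arguments $u,v$ are finite.

\begin{lemma}\label{crit}
Let $f,f_1$ be quasi-concave. Then $m\in M(X[f_1],X[f])$ if and only if $|m|f_1\preceq f$. In particular, $X[f_1]\subset X[f]$ if and only if $f_1\preceq f$.
\end{lemma}

\begin{proof}
Suppose that $|m|f_1\preceq f$, with constant $C$ and function $g$. Let $g_1$ be admissible and put $g_2=\max\{g,g_1\}$. Then $|m|f_1(g_1)\le|m|f_1(g_2)\le Cf(g_2)$, so $m$ is a multiplier by \eqref{Xf}.

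Conversely, let $m$ be a multiplier. By Theorem \ref{main} and \eqref{balls} there are $\lambda>0$ and $h\in B_X^+$ with $|m|f_1(u)\le\lambda\rho_f(u+h,1+u/w)$ for all $u>0$. Take an admissible $g\ge h$. For $g\le u\le w$ the right-hand side is at most $\lambda\rho_f(2u,2)=2\lambda f(u)$.
\end{proof}

\begin{theorem}\label{fact}
Let $X,\varphi,\varphi_1,\psi$ be as in Theorem \ref{sharp}. Put $M=M(X_{\varphi_1},X_\varphi)$ and $R=\varphi^{-1}/\varphi_1^{-1}$. The following conditions are equivalent.
\begin{itemize}
\item[i)] $X_{\varphi_1}\odot M=X_\varphi$.
\item[ii)] $M$ contains a weak unit and $M(M,X_\varphi)=X_{\varphi_1}$.
\item[iii)] There are $C>0$ and an admissible $g$ such that, for almost every $\omega$,
\[
R(\omega,u)\le CR(\omega,v)\quad\text{whenever }g(\omega)\le u\le v\le w(\omega).
\]
\item[iv)] $\varphi^{-1}\preceq\varphi_1^{-1}\psi^{-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
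Let $Q(u)=\inf_{r\ge1}R(\min\{ru,w\})$. This function is measurable in $\omega$, since rational $r$ suffice. For $u\le w$ it is the infimum of $R(v)$ over $u\le v\le w$, and for $u\ge w$ it is constant. Condition iii) says that $R\preceq Q$.

By \eqref{psiinv}, with $\rho=\rho_{\varphi^{-1}}$,
\[
\psi^{-1}(u)=\inf_{s>0}\frac{\rho(s+u,\,1+s/w)}{\varphi_1^{-1}(s)} .
\]
Let $u\le w$. For $u\le s\le w$ the quotient lies between $R(s)$ and $2R(s)$. For $s<u$ it is at least $R(u)$. For $s>w$ it is at least $R(w)$, because the numerator is at least $\frac sw\varphi^{-1}(w)$ and the denominator is at most $\frac sw\varphi_1^{-1}(w)$. Thus $Q(u)\le\psi^{-1}(u)\le2Q(u)$, and iv) is equivalent to iii).

By Lemma \ref{crit},
\begin{equation}\label{MQ}
M=\{m:|m|\le CQ(g)\text{ for some }C>0\text{ and some admissible }g\}.
\end{equation}
Since $R$ is positive and continuous, each $Q(\omega,\cdot)$ is either strictly positive or identically zero. If it is zero on a set of positive measure, then all multipliers vanish on that set and i), ii), iii) all fail. So we may assume that $Q>0$.

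We check that $Q$, $\varphi_1^{-1}Q$ and $\varphi^{-1}/Q$ are quasi-concave. Only arguments $u<u'\le w$ need attention. We claim that
\begin{equation}\label{qc}
1\le\frac{Q(u')}{Q(u)}\le\frac{\varphi^{-1}(u')}{\varphi^{-1}(u)},\qquad
\frac{\varphi_1^{-1}(u')Q(u')}{\varphi_1^{-1}(u)Q(u)}\le\frac{u'}u .
\end{equation}
This is clear if $Q(u)=Q(u')$. Otherwise $Q(u)=R(v)$ for some $v\in[u,u']$, and so $1\le Q(u')/Q(u)\le R(u')/R(v)$. The first part of \eqref{qc} follows from the monotonicity of $\varphi^{-1}$ and $\varphi_1^{-1}$. The left-hand side of the second part is at most
\[
\frac{\varphi^{-1}(u')}{\varphi^{-1}(v)}\cdot\frac{\varphi_1^{-1}(v)}{\varphi_1^{-1}(u)}\le\frac{u'}v\cdot\frac vu .
\]
This proves \eqref{qc}, and the three functions are quasi-concave.

Now \eqref{MQ} reads $M=X[Q]$; in particular, $M$ contains a weak unit. Using \eqref{Xf} and maxima of admissible functions, we get
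\[
X_{\varphi_1}\odot M=X[\varphi_1^{-1}Q].
\]
Using Lemma \ref{crit} and the monotonicity of $\varphi^{-1}/Q$, we get
\[
M(M,X_\varphi)=X[\varphi^{-1}/Q].
\]
The inclusions $X_{\varphi_1}\odot M\subset X_\varphi$ and $X_{\varphi_1}\subset M(M,X_\varphi)$ always hold. By Lemma \ref{crit}, the reverse inclusions are equivalent to $\varphi^{-1}\preceq\varphi_1^{-1}Q$ and to $\varphi^{-1}/Q\preceq\varphi_1^{-1}$, respectively. Each of these relations says that $R\preceq Q$.
\end{proof}

\begin{remark}
Let $X=L^1$ over a nonatomic measure, and let $\varphi,\varphi_1$ be independent of $\omega$. If $\mu(\Omega)=\infty$, every admissible function has essential infimum zero. If $\mu(\Omega)<\infty$, positive constants are admissible. So iv) becomes the condition of \cite[Theorem 2]{LT17}, for all arguments in the first case and for large arguments in the second.

When the functions depend on $\omega$, the threshold $g$ has to depend on $\omega$ as well. For example, let $X=\ell^1$, $\varphi(n,u)=u^{a_n}$ and $\varphi_1(n,u)=u^{b_n}$ with $a_n,b_n\ge1$. Here $w=1$ and $R(n,u)=u^{1/a_n-1/b_n}$. By iii), the Nakano space $\ell^{(b_n)}$ factorizes $\ell^{(a_n)}$ if and only if
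\[
\sum_{n:\ b_n<a_n}C^{-a_nb_n/(a_n-b_n)}<\infty\quad\text{for some }C>1 .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{An60} T. Ando, \emph{On products of Orlicz spaces}, Math. Ann. \textbf{140} (1960), 174--186.

\bibitem{Ca64} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{DR00} P. B. Djakov and M. S. Ramanujan, \emph{Multipliers between Orlicz sequence spaces}, Turk. J. Math. \textbf{24} (2000), 313--319.

\bibitem{Gi81} T. A. Gillespie, \emph{Factorization in Banach function spaces}, Indag. Math. \textbf{43} (1981), 287--300.

\bibitem{Ka92} N. J. Kalton, \emph{Differentials of complex interpolation processes for K\"othe function spaces}, Trans. Amer. Math. Soc. \textbf{333} (1992), 479--529.

\bibitem{KT24} T. Kiwerski and J. Tomaszewski, \emph{A few last words on pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}, arXiv:2410.01420.

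\bibitem{KLM13} P. Kolwicz, K. Le\'snik and L. Maligranda, \emph{Pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}, Math. Nachr. \textbf{286} (2013), 876--907.

\bibitem{KLM14} P. Kolwicz, K. Le\'snik and L. Maligranda, \emph{Pointwise products of some Banach function spaces and factorization}, J. Funct. Anal. \textbf{266} (2014), 616--659.

\bibitem{LT17} K. Le\'snik and J. Tomaszewski, \emph{Pointwise multipliers of Orlicz function spaces and factorization}, Positivity \textbf{21} (2017), 1563--1573; arXiv:1605.08581.

\bibitem{LT21} K. Le\'snik and J. Tomaszewski, \emph{Pointwise multipliers of Musielak--Orlicz spaces and factorization}, Rev. Mat. Complut. \textbf{34} (2021), 489--509; arXiv:1812.05887.

\bibitem{Lo69} G. Ja. Lozanovski\u{\i}, \emph{On some Banach lattices}, Siberian Math. J. \textbf{10} (1969), 419--431.

\bibitem{Ma89} L. Maligranda, \emph{Orlicz Spaces and Interpolation}, Seminars in Mathematics 5, University of Campinas, 1989.

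\bibitem{MN10} L. Maligranda and E. Nakai, \emph{Pointwise multipliers of Orlicz spaces}, Arch. Math. \textbf{95} (2010), 251--256.

\bibitem{MP89} L. Maligranda and L. E. Persson, \emph{Generalized duality of some Banach function spaces}, Indag. Math. \textbf{51} (1989), 323--338.

\bibitem{ON65} R. O'Neil, \emph{Fractional integration in Orlicz spaces. I}, Trans. Amer. Math. Soc. \textbf{115} (1965), 300--328.

\bibitem{Sc10} A. R. Schep, \emph{Products and factors of Banach function spaces}, Positivity \textbf{14} (2010), 301--319.

\bibitem{Za67} A. C. Zaanen, \emph{Integration}, North-Holland, Amsterdam, 1967.

\end{thebibliography}
\end{document}
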